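\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\ul}[1]{\underline{#1}\,}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\half}{\tfrac12}

\begin{document}

\begin{center}{\Large\bf Sharp inequalities for spinor intertwinors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\begin{minipage}{13cm}
{\bf Abstract}: We prove the sharp Hardy--Littlewood--Sobolev inequality for
the spinor intertwinors on $S^n$ of every order in $(0,n-1]$. This includes
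all the differential intertwinors of order less than $n$. The extremals are
the conformal images of Killing spinors. As a corollary, the Hijazi--B\"ar
eigenvalue bound in the round conformal class extends from the Dirac operator
to all these operators. At order zero we obtain a sharp entropy inequality for
monogenic spinors, which improves on the one given by the scalar theory. For
orders between $n-1$ and $n$, the best constant is found up to a factor
$1+O(1/n)$.
\end{minipage}\end{center}

\subsection*{Introduction}

On the sphere, the lowest eigenvalue of a conformally covariant operator is
often the best constant in a nonlinear inequality. For operators on functions
this is the theorem of Lieb \cite{lieb}, in the form given by Beckner
\cite{bec}. For operators on spinors much less is known. Their spectra are
unbounded in both directions, and their Green's functions are not positive.

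In \cite{bo}, Branson and {\O}rsted derived the spectra of both families from
commutation relations. On spinors they obtained the intertwinors
\begin{equation}\label{A}
\cA_{2r}={\rm sgn}(P)\,\frac{\Gamma(|P|+\half+r)}{\Gamma(|P|+\half-r)},
\end{equation}
where $P$ is the Dirac operator. Among these are the differential operators
$P(P^2-1)\cdots(P^2-k^2)$. On functions they went further: differentiating the
Lieb--Beckner inequality at order zero, they obtained a sharp entropy
inequality (\cite{bo}, Theorem 8; see also \cite{bec0}).

Here we prove both kinds of inequality for spinors. The main result, Theorem
\ref{main}, says that in normalized measure
\begin{equation}\label{goal}
\frac{\Gamma(\frac{n+1}2+r)}{\Gamma(\frac{n+1}2-r)}
\left|\int\langle\psi,\cA_{2r}\psi\rangle\right|
\le\|\cA_{2r}\psi\|^2_{2n/(n+2r)}
\end{equation}
for $n\ge2$ and $0<2r\le n-1$, and it determines the cases of equality. Thus
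the spectral gap computed in \cite{bo} is the smallest in the conformal class
at fixed volume (Corollary \ref{eig}). Theorem \ref{entropy} says that on the
positive spectral subspace of $P$, the entropy inequality of \cite{bo} holds
with $(n+1)/2$ in place of $n/2$ in the eigenvalues, and is then sharp.

To our knowledge, (\ref{goal}) was known only for $2r=1$. There it comes from
the estimates of Hijazi \cite{hij} and B\"ar \cite{bar}; see Ammann
\cite{amm}. Wang and Zhang recently proved stability in that case \cite{wz1},
and the analogous inequality for the curl operator \cite{wz2}. These sharp
first-order bounds rest on Weitzenb\"ock formulas. Maalaoui \cite{maa}
introduced the conformal eigenvalue problem for general $r$, and showed that
the infimum is positive. Extremality of Killing spinors is not automatic: it
fails for the closely related $L^p\to L^{p'}$ norm of $P^{-1}$ \cite{wz1,seo}.

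For $2r\ge1$ we use the second variation method of Frank and Lieb \cite{fl},
with the subcritical approximation of Hang and Wang \cite{hw}. With suitable
Clifford-valued multipliers, it replaces $\cA_{2r}^{-1}$ by an operator which
lies below the inverse of the scalar intertwinor. For small $r$ a coefficient
in this argument changes sign, and a different proof is needed. We then prove a
Sobolev inequality on a nonlinear cone built from monogenic functions, and use
the Borsuk--Ulam theorem to pass from the cone to all spinors. The estimate on
the cone, like the entropy inequality, combines Stein--Weiss subharmonicity
\cite{sw} with a level set comparison in the manner of Talenti \cite{tal}. It
is modelled on Kulikov's work on holomorphic functions in the disc \cite{kul};
see also Kalaj \cite{kal}.

We expect (\ref{goal}) to hold for $n-1<2r<n$ as well, but have not proved
this. Proposition \ref{rest} gives it in that interval up to an explicit
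factor $1+O(1/n)$.

\subsection*{Spinor operators on the sphere}

Let $n\ge2$ and $m:=n/2$. Integrals over $S^n$ are in normalized measure. We
write $\langle\cdot,\cdot\rangle$ for the real part of the pointwise inner
product, and $(\cdot,\cdot)$ for its integral.

Let $V$ be a finite-dimensional Hermitian space with self-adjoint operators
$\gamma_0,\dots,\gamma_n$ satisfying
$\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$. Put $\ul x:=\sum x_i\gamma_i$
and $\ul\partial:=\sum\gamma_i\partial_i$. Give $S^n\times V$ the Clifford
multiplication $X\cdot:=\ul X\ul x$ and the connection
$\nabla_X:=\partial_X-\half X\cdot$. If $V$ is the spin module of
$\mathbb R^{n+1}$, this is the spinor bundle ($n$ even) or the sum of the two
spinor bundles ($n$ odd), trivialized by Killing spinors. So it suffices to work
with $V$-valued functions. With $R=|x|$, the Dirac operator is determined by
\begin{equation}\label{polar}
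\ul x\ul\partial=R\partial_R+m-P .
\end{equation}

We recall some standard facts \cite{bo,gm}. A function is {\em monogenic} if
$\ul\partial$ annihilates it. The eigenspaces $E(\la)$ of $P$ are
$F_j:=E(m+j)$ and $G_j:=E(-m-j)$, $j\ge0$. The space $F_j$ consists of the
$j$-homogeneous monogenic polynomials. The pointwise isometry $\ul x$
anticommutes with $P$, and $G_j=\ul xF_j$ consists of spherical harmonics of
degree $j+1$. The operators $y_i:=[P,x_i]=dx_i\cdot$ are pointwise
skew-adjoint, and
\begin{equation}\label{xy}
\begin{gathered}
\sum x_i^2=1,\qquad\sum x_iy_i=0,\qquad\sum y_i^2=-\sum|dx_i|^2=-n,\\
x_iE(\la)\subset E(\la+1)\oplus E(\la-1)\oplus E(-\la).
\end{gathered}
\end{equation}

For $r>0$, let $K_r$ be the odd function of $P$ with eigenvalue
$$
\frac{(m+\half-r)_j}{(m+\half+r)_j}\ \mbox{ on }F_j,
\qquad (a)_j:=a(a+1)\cdots(a+j-1).
$$
For $r\le m$, its inverse $\cB_{2r}$ is the multiple of $\cA_{2r}$ which is $1$
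on $F_0$. Put $p:=2n/(n+2r)$. With $\f=\cA_{2r}\psi$, (\ref{goal}) reads
$|(\f,K_r\f)|\le\|\f\|_p^2$. Replacing $\f$ by $\ul x\f$ changes the sign of the
form, so it is enough to prove
\begin{equation}\label{hls}
(\f,K_r\f)\le\|\f\|_p^2 .
\end{equation}

We shall use the scalar theorem \cite{lieb,bec} in the following form. For
$0<r<m$, let $J_r$ have eigenvalue $(m-r)_j/(m+r)_j$ on spherical harmonics of
degree $j$. Then $J_r$ has kernel $|x-y|^{2r-n}/I(2r-n)$, where
$I(s):=\int|x-y|^sdy$, and
\begin{equation}\label{scalar}
(\f,J_r\f)\le(|\f|,J_r|\f|)\le\|\f\|_p^2 .
\end{equation}
(This is applied to spinors in \cite{defl} too.) Since $|K_r|\le CJ_r$, the
form in (\ref{hls}) is continuous on $L^p$.

Let $T_i:=-{\rm grad}\,x_i$. The operator
$U_i:=\nabla_{T_i}+mx_i=\half[P^2,x_i]$ is skew-adjoint. The eigenvalues of
$K_r$ satisfy
\begin{equation}\label{rec}
K_r(-\la)=-K_r(\la),\qquad(\la+\half+r)K_r(\la+1)=(\la+\half-r)K_r(\la).
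\end{equation}
With (\ref{xy}), this gives $K_r(U_i+rx_i)=(U_i-rx_i)K_r$, as in \cite{bo}. So
the group generated by $U_i+rx_i$ preserves $(\f,K_r\f)$. The same holds with
any unit vector $e$ in place of the $i$th coordinate axis, and we call the
resulting transformations {\em dilations}.

Explicitly, let $h$ be the time $s$ flow of $-{\rm grad}(e\cdot x)$, and
$b:=\tanh(s/2)e$. The conformal factor of $h$ is
$\Omega_h=(1-|b|^2)/|x-b|^2$. Parallel transport from $h(x)$ to $x$ along the
meridian is $(1-\ul x\ul b)/|x-b|$. The dilation is therefore
$$
h\cdot\f=\Omega_h^{m+r}\,\frac{1-\ul x\ul b}{|x-b|}\,\f\circ h ,
$$
and it preserves $\|\f\|_p$. Dilating the constants, we find that equality holds
in (\ref{hls}) on
$$
\cE_r:=\left\{\frac{(1-\ul x\ul b)\sigma}{|x-b|^{n+1+2r}}\ :\
|b|<1,\ \sigma\in V\right\}.
$$
By Hersch's center of mass lemma \cite{her,fl}, every $\f\in L^p$ has a
dilation with $\int x\,|h\cdot\f|^p=0$.

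\subsection*{Orders from $1$ to $n-1$}

In this section $1\le2r\le n-1$. Put
$$
t:=\frac1{n+2r},\qquad c:=2r(n+2r)-n+1,\qquad
\theta:=\frac{4(n+2r)}{c\,(n+1+2r)} .
$$
These numbers are positive, and $p=2-4rt$. Our multipliers are
$Z_i:=x_i+ty_i$. On constants they are proportional to the generators of the
dilations.

\begin{lem}\label{ident}
With $L:=K_{r+1}\bigl(1-\theta(P-m)\bigr)$,
$$
(p-1+nt^2)K_r-\sum_iZ_i^*K_rZ_i=2t^2c\,(L-K_r).
$$
\end{lem}

{\em Proof}: By continuity we may assume $2r<n-1$. Let $\f\in E(\la)$. We claim
that for any function $f$,
\begin{equation}\label{weights}
\sum_ix_if(P)x_i\f=\{w_+f(\la+1)+w_-f(\la-1)+w_0f(-\la)\}\f,
\end{equation}
where $w_\pm:=(\la\pm m)/(2\la\pm1)$ and $w_0:=(n-1)/(4\la^2-1)$. By
(\ref{xy}), both sides depend only on three values of $f$, so it suffices to
check $f(P)=1$, $P-\la$, $(P-\la)^2$. In these cases both sides equal $\f$, $0$,
$n\f$ respectively. For the last, use
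$$
\sum x_i(P-\la)y_i\f=\sum\{(P-\la)x_iy_i-y_i^2\}\f=n\f .
$$

Now $Z_i\f=(1+t(P-\la))x_i\f$ and $Z_i^*=x_i(1+t(P-\la))-t(P-\la)x_i$. The last
term contributes nothing to $\sum Z_i^*K_rZ_i\f$, since by (\ref{weights}) its
factor $P-\la$ acts on a multiple of $\f$. Note also that
$$
(1+t)^2w_++(1-t)^2w_-+(1-2t\la)^2w_0=1+nt^2,
$$
and that $w_\pm=0$ when $\la\pm1$ is not an eigenvalue. By (\ref{rec}), the left
side of the lemma acts on $E(\la)$ as $s(\la)K_r$, where
$$
s(\la)=-4rt+\frac{2r(1+t)^2w_+}{\la+\half+r}
-\frac{2r(1-t)^2w_-}{\la-\half-r}+2(1-2t\la)^2w_0 .
$$

View $s$ as a rational function. Its residues at $\la=\pm\half$ vanish. We have
$s(m)=0$, since $1+t=2t(m+\half+r)$ and $1-nt=2rt$. At infinity,
$$
s(\la)=-2t^2c-2t(n-1-2r)\la^{-1}+O(\la^{-2}).
$$
These facts determine $s$:
$$
1+\frac{s(\la)}{2t^2c}
=\frac{m^2-(r+\half)^2}{\la^2-(r+\half)^2}\,\bigl(1-\theta(\la-m)\bigr).
$$
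The fraction on the right is $K_{r+1}(\la)/K_r(\la).\qquad\square$

\medskip
The operator $L$ is $1$ on $F_0$, and is nonpositive on each $G_j$. On $F_j$
with $j\ge1$, it is at most
$$
\frac{(m-\half-r)_j}{(m+\frac32+r)_j}<\frac{(m-r)_j}{(m+r)_j}.
$$
Here we have used $2r\le n-1$. Thus
\begin{equation}\label{below}
(\f,L\f)\le(\f,J_r\f),\quad\mbox{with equality only for constant }\f .
\end{equation}

For $p\le a<2$, let $\Lambda_a\ge1$ be the supremum of $(\f,K_r\f)$ on the unit
ball of $L^a$. Suppose that it is attained at some $\f$ with
\begin{equation}\label{bal}
\|\f\|_a=1,\qquad\int x\,|\f|^a=0 .
\end{equation}
Since $|(1+\e Z_i)\f|^2=\{(1+\e x_i)^2+\e^2t^2|dx_i|^2\}|\f|^2$, we have
$$
\|(1+\e Z_i)\f\|_a^2
=1+\e^2\int\{(a-1)x_i^2+t^2|dx_i|^2\}|\f|^a+O(\e^3).
$$
Compare $\f$ with $(1\pm\e Z_i)\f$, and sum over both signs and over $i$. This
gives $\sum(Z_i\f,K_rZ_i\f)\le(a-1+nt^2)\Lambda_a$. By Lemma \ref{ident},
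(\ref{below}) and (\ref{scalar}),
\begin{equation}\label{chain}
\left(1-\frac{a-p}{2t^2c}\right)\Lambda_a\le(\f,L\f)\le(\f,J_r\f)
\le\|\f\|_p^2\le1 .
\end{equation}

If $a>p$, a maximizer $\f$ exists. Indeed (\ref{scalar}) embeds $L^a$ in
$W^{-r',2}$ for some $r'<r$, hence compactly in $W^{-r,2}$. Moreover
$$
\|h\cdot\f\|_a^a=\int(\Omega_h\circ h^{-1})^{(m+r)a-n}|\f|^a
$$
must be minimal at $h={\rm id}$. Since $(m+r)a>n$, differentiation gives
(\ref{bal}). So (\ref{chain}) holds. Letting $a\downarrow p$ proves (\ref{hls})
for bounded $\f$, and by density for all $\f\in L^p$.

Finally, if $\f\ne0$ gives equality in (\ref{hls}), we may dilate and scale it
so that (\ref{bal}) holds with $a=p$. Then equality holds throughout
(\ref{chain}), and $\f$ is constant by (\ref{below}). This establishes:

\begin{propo}\label{high}
For $1\le2r\le n-1$, inequality {\rm(\ref{hls})} holds on $L^p$, with equality
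exactly on $\cE_r$.
\end{propo}

\subsection*{The entropy inequality for spinors}

Let $\cF$ be the closure of $\bigoplus F_j$ in $L^2$. Its elements extend
monogenically to the unit ball. Write points of the ball as $R\xi$, with
$\xi\in S^n$ and $R=\tanh(\tau/2)$. Give the ball the hyperbolic metric
$4|dx|^2/(1-R^2)^2$, and normalize its volume (and, with the same factor, area)
by
$$
d\mu=S(\tau)\,d\tau\,d\xi,\qquad S:=(\half\sinh\tau)^n=R^n(1-R^2)^{-n}.
$$
For $\Phi\in\cF$ with $\|\Phi\|_2=1$, put
$$
u:=(1-R^2)|\Phi|^{2/n},\qquad v:=u^{(n-1)/2},\qquad\vartheta(\Phi):=\sup u .
$$
Note that $Su^n=R^n|\Phi|^2$. The subscript $0$ will mark the case of constant
$\Phi$; thus $u_0=1-R^2$.

Cauchy's formula \cite{gm} says that
$$
\langle\Phi(b),\sigma\rangle
=\left(\Phi,\frac{(1-\ul x\ul b)\sigma}{|x-b|^{n+1}}\right),
$$
and the kernel here has squared norm $(1-|b|^2)^{-n}|\sigma|^2$. Hence $u\le1$,
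and $u$ depends continuously on $\Phi$ in the uniform norm. By polynomial
approximation, $u$ tends to $0$ at the boundary, so its supremum is attained.
Therefore
\begin{equation}\label{theta}
\vartheta\mbox{ is continuous},\qquad\vartheta\le1,\qquad
\vartheta(\Phi)=1\ \Longrightarrow\ \Phi\in\cE_0 .
\end{equation}

Call $\Phi$ {\em regular} if it is monogenic near the closed ball and
$\|\Phi\|_2=1$. We recall the argument of Stein and Weiss \cite{sw}. The
equation $\ul\partial\Phi=0$ bounds one directional derivative by the sum of the
norms of $n$ orthogonal ones. So $|\partial_e\Phi|^2\le\frac n{n+1}|d\Phi|^2$
for unit $e$, in Euclidean norms. With $f:=(|\Phi|^2+\e)^{1/2}$ and $0<k\le2$,
it follows that
\begin{equation}\label{SW}
\sum\partial_i^2f^k\ge k\left(1-\frac{(2-k)n}{n+1}\right)f^{k-2}|d\Phi|^2 .
\end{equation}
In particular $|\Phi|^{(n-1)/n}$ is subharmonic. By covariance of the conformal
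Laplacian, in the hyperbolic metric
\begin{equation}\label{sub}
-{\rm div}\,\nabla v\le\kappa v\ \mbox{ on }\{v>0\},
\qquad\kappa:=(n^2-1)/4,
\end{equation}
with equality for $v_0$.

\begin{lem}\label{dist}
If $\Phi$ is regular, then $\mu\{u>t\}\le\mu\{u_0>t\}$ for all $t>0$.
\end{lem}

{\em Proof}: The function $u^n$ is real analytic and nonconstant, and
$\{u\ge t\}$ is compact. So its level sets are null, and it has finitely many
critical values above any positive level. The radial decreasing rearrangement
$v_*(\tau)$ of $v$ is therefore continuous and piecewise $C^1$. Put
$M(\tau):=\int_0^\tau Sv_*$.

At a regular value $v_*(\tau)$, the hyperbolic isoperimetric inequality (balls
have least perimeter for their volume) says that the level set has area at least
$S(\tau)$. By Cauchy--Schwarz, (\ref{sub}) and the coarea formula,
$$
S^2\le\int_{v=v_*}|\nabla v|\ \int_{v=v_*}|\nabla v|^{-1}
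\le\kappa M\cdot\frac S{-v_*'} .
$$
Thus $-Sv_*'\le\kappa M$, while $-Sv_0'=\kappa M_0$. Consequently
$$
(v_*M_0-v_0M)'=v_*'M_0-v_0'M\ge0 .
$$
So $v_*M_0\ge v_0M$, which says that $M/M_0$ is nondecreasing.

In the variable $s=1-R^2$ we have $d\mu=R^{n-1}s^{-n-1}ds\,d\xi$. Rescaling $s$
by $t$ gives $t^n\mu\{u>t\}\to\|\Phi\|_2^2/n=1/n$ as $t\to0$. Hence
$v_*/v_0\to1$ as $\tau\to\infty$. Since $M_0\to\infty$, also $M/M_0\to1$. It
follows that $M\le M_0$, and so $-v_*'\le-v_0'$. Integrating from $\tau$ to
$\infty$ gives $v_*\le v_0.\qquad\square$

\medskip
The integrals to which we apply this diverge, and must be renormalized. Let
$g\ge0$ be strictly increasing and $C^1$ on $[0,1]$, with $g(t)=O(t^{n-\delta})$
for some $\delta\in(0,1)$. Put
$$
\tilde g(t):=t^n\int_t^1g(s)s^{-n-1}ds,\qquad
\omega_g(\vartheta):=\int_\vartheta^1g'(t)\,\mu\{u_0>t\}\,dt .
$$
Then $\tilde g=O(t^{n-\delta})$. The function $\omega_g$ is continuous and
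decreasing on $(0,1]$, and vanishes only at $1$.

\begin{lem}\label{ren}
For regular $\Phi$, the limit
$$
\cL(g):=\lim_{T\to\infty}\left\{\int_{\tau<T}g(u)\,d\mu
-S(T)\int\tilde g(u(T,\xi))\,d\xi\right\}
$$
exists, and
$$
\cL_0(g)-\cL(g)=\int_0^1g'(t)\bigl(\mu\{u_0>t\}-\mu\{u>t\}\bigr)dt
\ge\omega_g(\vartheta(\Phi)).
$$
\end{lem}

{\em Proof}: On each ray, $\Phi$ vanishes identically or has finitely many
zeros. Differentiate $S\tilde g(u)$ along rays, using
$t\tilde g'=n\tilde g-g$. The expression in braces becomes
$$
\int_{\tau<T}\bigl\{g(u)(1+u_\tau/u)
-n\tilde g(u)(\coth\tau+u_\tau/u)\bigr\}\,d\mu .
$$
We have $0<\coth\tau-1\le Ce^{-\tau}/R$ and
\begin{equation}\label{ut}
|1+u_\tau/u|\le Ce^{-\tau}/|\Phi| .
\end{equation}
So $S$ times the integrand is $O(e^{-(1-\delta)\tau})$, and the limit exists.

The same bound holds uniformly for $g_\e:=(g-g(\e))_+$, so
$\cL(g_\e)\to\cL(g)$ by dominated convergence. For $g_\e$, the boundary term
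tends to $\int_0^1g_\e(s)s^{-n-1}ds$, which does not depend on $\Phi$. Hence
$$
\cL_0(g_\e)-\cL(g_\e)=\int_\e^1g'(t)\bigl(\mu\{u_0>t\}-\mu\{u>t\}\bigr)dt .
$$
Now use Lemma \ref{dist} and let $\e\to0.\qquad\square$

\medskip
Take $g=t^n$, so that $\tilde g=-t^n\log t$, and let $\Phi_j$ be the component
of $\Phi$ in $F_j$. The expression in braces is
$$
\sum_j\|\Phi_j\|_2^2\int_0^R\frac{2s^{n+2j}}{1-s^2}\,ds
+R^n\int|\Phi(R\xi)|^2\Bigl\{\log(1-R^2)+\frac2n\log|\Phi(R\xi)|\Bigr\}d\xi .
$$
Let $\cH:=(d/dr)|_{r=0}\,\cB_{2r}$ on $\cF$. Its eigenvalue on $F_j$ is
\begin{equation}\label{H}
\frac2{m+\frac12}+\frac2{m+\frac32}+\cdots+\frac2{m+j-\frac12}
=4\int_0^1s^n\,\frac{1-s^{2j}}{1-s^2}\,ds .
\end{equation}
Thus Lemma \ref{ren} says that
$$
(\Phi,\cH\Phi)-\frac4n\int|\Phi|^2\log|\Phi|
=2\{\cL_0(g)-\cL(g)\}\ge2\omega_g(\vartheta(\Phi)).
$$
The inequality between the outer terms extends to all unit $\Phi\in\cF$ with
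$(\Phi,\cH\Phi)<\infty$, by normalized partial sums, Fatou's lemma and
(\ref{theta}). In particular, the left side can vanish only on $\cE_0$.

Conversely, a unit element of $\cE_0$ is regular: it extends to the ball as the
Kelvin transform of a Cauchy kernel. For this extension
$$
u=\frac{(1-|x|^2)(1-|b|^2)}{1-2x\cdot b+|x|^2|b|^2},
$$
which is $u_0$ composed with a hyperbolic isometry. So $\cL(g)=\cL_0(g)$. We
have proved:

\begin{theorem}\label{entropy}
For nonzero $\Phi\in\cF$ with $(\Phi,\cH\Phi)<\infty$,
$$
\frac4n\int|\Phi|^2\log|\Phi|\le
\frac2n\left(\int|\Phi|^2\right)\log\int|\Phi|^2+(\Phi,\cH\Phi),
$$
where $\cH$ has the eigenvalue {\rm(\ref{H})} on $F_j$. Equality holds if and
only if $\Phi\in\cE_0$.
\end{theorem}

{\bf Remark}: Theorem 8 of \cite{bo}, applied to $|\Phi|$ and combined with the
derivative at $r=0$ of the first inequality in (\ref{scalar}), gives this
estimate with the eigenvalues $2/m+\cdots+2/(m+j-1)$. These are strictly larger
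than (\ref{H}) for every $j\ge1$.

\subsection*{Orders between $0$ and $1$}

In this section $0<2r<1$. Put
$$
q:=\frac{2n}{n-2r},\qquad\ell:=2-\frac{2r}n,\qquad
N(\sigma):=|\sigma|^{\ell-2}\sigma .
$$
Then $q$ is dual to $p$, and $|N(\Phi)|^q=|\Phi|^2$. The map $N$ is H\"older
continuous of exponent $\ell-1>r$. Also $W^{1,\ell}(S^n)\subset L^2$.

We first realize $\cB_{2r}$ as the boundary term of an energy on hyperbolic
space. This is a form of the extension problem of \cite{maa}, and we derive what
we need directly. For $\la\ge m$, the function
$$
a_\la(\tau):=(1-R^2)^r\,{}_2F_1(r,\la+\half+r;\la+\half;R^2)
$$
solves $a''+2\la a'/\sinh\tau=r^2a$, with $a(0)=1$ and $a'(0)=0$. Put
$z_\la:=a_\la'/(ra_\la)$ and $z_{-\la}:=1/z_\la$. For both signs of $\la$,
\begin{equation}\label{ric}
z_\la'=r(1-z_\la^2)-2\la z_\la/\sinh\tau .
\end{equation}
For $\la>0$ this gives $0<z_\la<\tanh r\tau<R$, and $z_\la\sim r\tau/(2\la+1)$
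as $\tau\to0$.

By Gauss' connection formula, $a_\la$ is a positive multiple of
$$
(1-R^2)^{-r}f_1+\frac{\Gamma(-2r)\Gamma(r)}{\Gamma(-r)\Gamma(2r)}\,
\frac{\Gamma(\la+\half+r)}{\Gamma(\la+\half-r)}\,(1-R^2)^rf_2,
$$
where $f_1,f_2$ are power series in $1-R^2$ with constant term $1$. Since
$2r<1$, there is a constant $c_1>0$ such that, for every eigenvalue $\la$ of $P$,
\begin{equation}\label{lim}
(1-R^2)^{-2r}(1-z_\la)\to c_1\cB_{2r}(\la)\qquad(\tau\to\infty).
\end{equation}
We also have the uniform bound
\begin{equation}\label{unif}
0\le(1-R^2)^{-2r}(1-z_\la)\le C\la^{2r}\qquad(\la\ge m).
\end{equation}
Indeed $\zeta:=(1-z_\la)/(1+z_\la)$ satisfies $\zeta\le1$ and, by (\ref{ric}),
$(e^{2r\tau}\zeta)'\le\la e^{2r\tau}/\sinh\tau$. Use the first inequality up to
$\tau=1+\log\la$, and the second beyond.

Define $\rho$ on $(0,1]$ by $\rho(1-R^2)=a_m(\tau)$. As $t\to0$, we have
$\rho(t)\sim c_2t^{-r}$ with $c_2>0$, and $\rho'(t)=O(t^{-r-1})$. Since $z_m<R$,
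the function $t^n\rho(t)^2$ is strictly increasing.

\begin{lem}\label{cone}
There is a continuous decreasing function $\omega$ on $(0,1]$, vanishing only at
$1$, with the following property. If $\Phi\in\cF\cap W^{1,\ell}$ and
$\|\Phi\|_2=1$, then $\psi:=N(\Phi)$ lies in $W^{r,2}$, and
$$
(\psi,\cB_{2r}\psi)\ge1+\omega(\vartheta(\Phi)).
$$
\end{lem}

{\em Proof}: First let $\Phi$ be regular. Testing (\ref{SW}) against a cutoff,
with $k=2-4r/n>1$, shows that $|\Phi|^{-2r/n}d\Phi\in L^2_{\rm loc}$. Thus the
continuous function $\rho(u)\Phi$ (defined as $0$ where $\Phi=0$) lies in
$W^{1,2}_{\rm loc}$ of the ball. Put $w:=R^m\rho(u)\Phi$ and
$$
Q(T):=r\|w(T)\|_2^2-\int_0^T
\left\{\Bigl\|w'-\frac{Pw}{\sinh\tau}\Bigr\|_2^2+r^2\|w\|_2^2\right\}d\tau .
$$
We estimate $Q$ from above and from below.

Let $w_\la$ be the component of $w$ in $E(\la)$. By (\ref{ric}),
$$
\Bigl\|w_\la'-\frac{\la w_\la}{\sinh\tau}\Bigr\|_2^2+r^2\|w_\la\|_2^2
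=\bigl(rz_\la\|w_\la\|_2^2\bigr)'
+\Bigl\|w_\la'-\frac{\la w_\la}{\sinh\tau}-rz_\la w_\la\Bigr\|_2^2 .
$$
Since $z_\la\|w_\la\|_2^2=O(\tau^{n-1})$ at $0$, we get
$$
Q(T)\le r\sum_\la(1-z_\la(T))\|w_\la(T)\|_2^2,
$$
with equality for constant $\Phi$.

Now $(1-R^2)^rw=R^mu^r\rho(u)N(\Phi)$ tends uniformly to $c_2\psi$ as
$\tau\to\infty$. It is bounded in $C^{\ell-1}(S^n)$, because $t^r\rho$ and
$t(t^r\rho)'$ are bounded. So it converges in $W^{r,2}$. Apply (\ref{lim}),
using (\ref{unif}) for the terms with $\la>0$, and Fatou's lemma for the
nonpositive terms with $\la<0$. With $c_3:=rc_1c_2^2$, the result is
\begin{equation}\label{upper}
\limsup Q(T)\le c_3(\psi,\cB_{2r}\psi),\qquad\lim Q_0(T)=c_3 .
\end{equation}

For the lower bound, (\ref{polar}) gives
$$
w'-Pw/\sinh\tau=\half(1-R^2)R^m\,\ul\xi\ul\partial(\rho(u)\Phi).
$$
Since $\Phi$ is monogenic, the derivative falls only on $\rho(u)$. Hence
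$$
Q(T)=rS(T)\int u^n\rho(u)^2d\xi
-\int_{\tau<T}u^n\bigl\{|\nabla\rho(u)|^2+r^2\rho(u)^2\bigr\}d\mu .
$$
Regard $u$ and $\rho$ as functions of the variable $v$, and define $H(v)$ by
$H(0)=0$ and $H'=u^n(d\rho/dv)^2$. Put $\eta(u):=vH(v)$. This function is
increasing, with $\eta=O(u^{n-2r})$ and $\eta'=O(u^{n-1-2r})$. Multiply
(\ref{sub}) by $(H(v)-\e)_+$, integrate by parts, and let $\e\to0$. This gives
$$
\int_{\tau<T}u^n|\nabla\rho(u)|^2d\mu\le\kappa\int_{\tau<T}\eta(u)\,d\mu
+\frac{n-1}2S(T)\int\eta(u)\frac{u_\tau}u\,d\xi .
$$
By (\ref{ut}), replacing $u_\tau/u$ by $-1$ costs $O(e^{-(1-2r)T})$.

Lemma \ref{ren} applies to $g:=\kappa\eta+r^2t^n\rho^2$. With
$\beta:=rt^n\rho^2+\frac{n-1}2\eta-\tilde g$, we have shown that
$$
Q(T)\ge S(T)\int\beta(u)\,d\xi-\cL(g)+o(1),
$$
again with equality for constant $\Phi$. That case and (\ref{upper}) show that
$\beta(t)/t^n\to c_3+\cL_0(g)$ as $t\to0$. Since $Su^n=R^n|\Phi|^2$ and $u\to0$
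uniformly, the boundary integral tends to $c_3+\cL_0(g)$ for every regular
$\Phi$. Therefore
$$
\liminf Q(T)\ge c_3+\cL_0(g)-\cL(g)\ge c_3+\omega_g(\vartheta(\Phi)).
$$
With (\ref{upper}), this proves the lemma for regular $\Phi$, with
$\omega:=\omega_g/c_3$.

In general, convolution over ${\rm Spin}(n+1)$ gives monogenic polynomials
$\Phi^{(i)}$ tending to $\Phi$ in $W^{1,\ell}$, hence in $L^2$. We may normalize
them. Then $\psi^{(i)}:=N(\Phi^{(i)})\to\psi$ in $L^q$. For
$k\in{\rm Spin}(n+1)$,
$$
\|k\psi^{(i)}-\psi^{(i)}\|_2\le C\|k\Phi^{(i)}-\Phi^{(i)}\|_\ell^{\ell-1}
\le C'\,{\rm dist}(k,1)^{\ell-1}.
$$
So the $\psi^{(i)}$ are bounded in $W^{r',2}$ for $r<r'<\ell-1$, and converge in
$W^{r,2}$. The inequality passes to the limit.$\qquad\square$

\medskip
The form $\cB_{2r}$ is indefinite, so Lemma \ref{cone} cannot extend to all
$\psi$. The next lemma shows that the cone of the $N(\Phi)$ is nevertheless
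large enough.

\begin{lem}\label{link}
Let $\f$ be a finite sum of eigenspinors with $\Lambda:=(\f,K_r\f)>0$. Then
there is $\Phi\in\cF\cap W^{1,\ell}$ with $\|\Phi\|_2=1$, such that
$\psi=N(\Phi)$ satisfies
$$
(\psi,\cB_{2r}\psi)\le(\psi,\f)^2/\Lambda .
$$
\end{lem}

{\em Proof}: Choose $j_0$ with $\f\in W:=\bigoplus_{j\le j_0}(F_j\oplus G_j)$.
Let $d$ be the real dimension of $W_+:=\bigoplus_{j\le j_0}F_j$. The form
$\cB_{2r}$ has signature $(d,d)$ on $W$, and takes the value $\Lambda>0$ at
$\chi:=K_r\f$. So the $\cB_{2r}$-orthogonal complement of $\chi$ in $W$ contains
a negative definite subspace $W'$ of dimension $d$. The quotient
$W/(\mathbb R\chi\oplus W')$ has dimension $d-1$.

Let $Y$ be the closure of $\bigoplus_{j>j_0}F_j$ in $L^\ell$. For
$0\ne f\in W_+$, let $\Phi_f$ be the element of $f+Y$ of least $L^\ell$ norm. It
is nonzero, since its component in $W_+$ is $f$. By uniform convexity,
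$f\mapsto\Phi_f$ is continuous and odd. By minimality,
$N(\Phi_f)\in L^{\ell'}\subset L^2$ is orthogonal to $F_j$ for all $j>j_0$.

Project $N(\Phi_f)$ to $W$, and then to the quotient. This is a continuous odd
map from the unit sphere $S^{d-1}$ of $W_+$ to $\mathbb R^{d-1}$. By the
Borsuk--Ulam theorem it has a zero $f$. For $\Phi:=\Phi_f$ we then have
\begin{equation}\label{split}
\psi:=N(\Phi)=s\chi+\psi'+\psi'',\qquad
s\in\mathbb R,\quad\psi'\in W',\quad
\psi''\in\overline{\textstyle\bigoplus_{j>j_0}G_j}.
\end{equation}

In particular, the component $\psi_+$ of $\psi$ in $\cF$ is a polynomial. The
remainder $\psi-\psi_+\in L^{\ell'}$ annihilates the $L^\ell$ closure of
$\bigoplus F_j$. Recall the elementary inequality
$$
\langle N(\sigma)-N(\sigma'),\sigma-\sigma'\rangle
\ge(\ell-1)|\sigma-\sigma'|^2(|\sigma|+|\sigma'|)^{\ell-2}.
$$
With H\"older's inequality it gives, for $k\in{\rm Spin}(n+1)$,
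\begin{align*}
\|k\Phi-\Phi\|_\ell^2&\le C(k\psi-\psi,k\Phi-\Phi)
=C(k\psi_+-\psi_+,k\Phi-\Phi)\\
&\le C'\,{\rm dist}(k,1)\,\|k\Phi-\Phi\|_\ell .
\end{align*}
Hence $\Phi\in W^{1,\ell}\subset L^2$. It is orthogonal to every $G_j$, so it
lies in $\cF$, and we may scale it to have norm $1$.

The three terms in (\ref{split}) are $\cB_{2r}$-orthogonal, and the form is
nonpositive on the last two. Thus $(\psi,\cB_{2r}\psi)\le s^2\Lambda$, while
$(\psi,\f)=(\psi,\cB_{2r}\chi)=s\Lambda.\qquad\square$

\begin{propo}\label{low}
For $0<2r<1$, inequality {\rm(\ref{hls})} holds on $L^p$, with equality exactly
on $\cE_r$.
\end{propo}

{\em Proof}: For $\f$ as in Lemma \ref{link} we have $\|\psi\|_q=1$, and the
last two lemmas give
\begin{equation}\label{both}
\{1+\omega(\vartheta(\Phi))\}\,(\f,K_r\f)\le(\psi,\f)^2\le\|\f\|_p^2 .
\end{equation}
By density, (\ref{hls}) follows.

Suppose that $(\f,K_r\f)=\|\f\|_p=1$. Take finite sums $\f^{(i)}\to\f$ in $L^p$,
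and the corresponding $\Phi^{(i)}$ and $\psi^{(i)}$. By (\ref{both}),
$\vartheta(\Phi^{(i)})\to1$ and, after changes of sign, $(\psi^{(i)},\f)\to1$.
Uniform convexity gives $\psi^{(i)}\to|\f|^{p-2}\f$ in $L^q$. Hence
$\Phi^{(i)}\to\Phi:=|\f|^{p/2-1}\f$ in $L^2$. By (\ref{theta}),
$\Phi\in\cE_0$, and so $\f=|\Phi|^{2r/n}\Phi\in\cE_r.\qquad\square$

\subsection*{The sharp inequality and the conformal spectral gap}

Propositions \ref{high} and \ref{low}, with the symmetry $\f\mapsto\ul x\f$,
give the main result.

\begin{theorem}\label{main}
Let $n\ge2$, $0<2r\le n-1$ and $p=2n/(n+2r)$. For every spinor field
$\f\in L^p(S^n)$, in normalized measure,
$$
\left|\int\langle\f,\cA_{2r}^{-1}\f\rangle\right|
\le\frac{\Gamma(\frac{n+1}2-r)}{\Gamma(\frac{n+1}2+r)}\,\|\f\|_p^2 .
$$
Equality holds if and only if $\f\in\cE_r\cup\ul x\cE_r$; that is, if and only if
$\f$ is a dilation of a Killing spinor. In particular, {\rm(\ref{goal})} holds
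and is sharp.
\end{theorem}

If the round metric is multiplied by $\Omega^2$, with $\Omega$ smooth and
positive, the intertwinor becomes $\Omega^{-m-r}\cA_{2r}\Omega^{m-r}$.

\begin{cor}\label{eig}
If $0<2r\le n-1$ and $\int\Omega^n=1$, then every eigenvalue $\nu$ of
$\Omega^{-m-r}\cA_{2r}\Omega^{m-r}$ satisfies
$$
|\nu|\ge\alpha:=\frac{\Gamma(\frac{n+1}2+r)}{\Gamma(\frac{n+1}2-r)} .
$$
The bound is attained if and only if $\Omega$ is the conformal factor of a
conformal diffeomorphism. For $2r=2k+1$, it is $(m-k)(m-k+1)\cdots(m+k)$.
\end{cor}

{\em Proof}: The eigenvalue equation may be written
$\f:=\cA_{2r}\psi=\nu\Omega^{2r}\psi$, and $\nu\ne0$. By Theorem \ref{main} and
H\"older's inequality,
$$
\alpha|\nu|\int\Omega^{2r}|\psi|^2\le\nu^2\|\Omega^{2r}\psi\|_p^2
\le\nu^2\int\Omega^{2r}|\psi|^2 .
$$
Equality forces $\f$ to be extremal, and $\Omega^n$ to be proportional to
$|\f|^p$, hence to $|x-b|^{-2n}$. Conversely, such an $\Omega$ gives a metric
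isometric to the round one.$\qquad\square$

\subsection*{The remaining orders}

For $n-1<2r<n$, the operator $L$ is positive on $G_j$ for $j\ge1$, and our
proof of (\ref{below}) breaks down. We can still locate the best constant
closely.

\begin{propo}\label{rest}
For $n-1<2r<n$, the best constant $\Lambda$ in
$|(\f,K_r\f)|\le\Lambda\|\f\|_p^2$ satisfies
$$
1\le\Lambda\le
\frac{\Gamma(r)\,\Gamma(m+r+\half)}{\sqrt2\,\Gamma(r+\half)\,\Gamma(m+r)}
\le\sqrt{\frac{m+r}{2r-1}} .
$$
Thus $\Lambda=1+O(1/n)$ as $n\to\infty$, uniformly in $r$.
\end{propo}

{\em Proof}: Let $\half<r\le m$. Comparing eigenvalues shows that $K_r$ is a
positive multiple of $J_{r-1/2}-\ul xJ_{r-1/2}\,\ul x$. Write $\f=f\sigma$ with
$f\ge0$ and $|\sigma|=1$, and put
$$
A:=\langle\sigma(x),\sigma(y)\rangle,\qquad
B:=\langle\ul x\sigma(x),\ul y\sigma(y)\rangle,\qquad
a:=\frac{A-B}{|x-y|} .
$$
Normalizing on constants, we get
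\begin{equation}\label{ker}
(\f,K_r\f)=\frac2{I(2r-n+1)}\iint a\,|x-y|^{2r-n}f(x)f(y).
\end{equation}

We claim that for every integrable $f\ge0$,
\begin{equation}\label{end}
\iint a\,f(x)f(y)\le2^{-1/2}\left(\int f\right)^2 .
\end{equation}
By (\ref{ker}) with $r=m$, both sides are invariant under the dilations for that
value of $r$. So we may assume that $\int xf=0$. The unit vectors $\sigma(x)$,
$\sigma(y)$, $\ul x\ul y\sigma(y)$ have inner products $A$, $B$ and $x\cdot y$.
Nonnegativity of their Gram determinant says that
$$
2a^2\le1+x\cdot y-2AB .
$$
The kernel $AB$ is positive semidefinite, as a product of two such kernels.
Hence $2\iint a^2f(x)f(y)\le(\int f)^2$, and (\ref{end}) follows by
Cauchy--Schwarz.

For $r<m$, the kernel $|x-y|^{2r-n}$ is a positive superposition of Gaussians,
hence of the products $e^{-s|x-z|^2}e^{-s|y-z|^2}$ with $s>0$ and
$z\in\mathbb R^{n+1}$. Apply (\ref{end}) to each $fe^{-s|\cdot-z|^2}$, and then
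use (\ref{ker}) and (\ref{scalar}). This gives
$\Lambda\le\sqrt2\,I(2r-n)/I(2r-n+1)$. Since $I(2r-n)$ equals
$4^r\Gamma(r)/\Gamma(m+r)$ times a constant depending only on $n$, this is the
stated bound. The last inequality in the statement follows from the logarithmic
convexity of $\Gamma.\qquad\square$

\end{document}
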